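# A short proof of the enumeration of planar Eulerian orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elvey Price and Guttmann proved that the generating functions of planar Eulerian orientations, general and 4-valent, are characterised by functional equations that yield their coefficients in polynomial time. Bousquet-Mélou and Elvey Price later strengthened this to closed forms. We give one short proof of both results, for both families. A single equation in one catalytic variable characterises the series. In the two cases of interest it involves a rotation of order 3 or 4, and comparing degrees of polynomials solves it. The only outside tools are Euler's formula and Lagrange inversion.

## 1. Results and previous work

A *planar map* is a connected multigraph embedded in the oriented sphere, up to orientation-preserving homeomorphism. An *Eulerian orientation* is a planar map whose edges are directed so that every vertex has equal in-degree and out-degree. It is *quartic* if all vertices have degree 4. As in [EG], it is *rooted* by marking an edge and giving it a root direction, which need not agree with its orientation.

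Let $U(t)$ count rooted Eulerian orientations by edges, and let $A(t)$ count rooted quartic ones by vertices. Both have constant term 1 by convention.

The main result of Elvey Price and Guttmann [EG] is that $U$ and $A$ are characterised by explicit functional equations, from which their coefficients can be computed in polynomial time. We prove it in the two forms below.

We work in $\mathbb C(x)[[t]]$. Statements about poles, residues and behaviour as $x\to\infty$ apply to each coefficient of $t^n$ separately. For $\alpha\in\mathbb C\setminus\{0\}$ put
$$\beta=\alpha^{-1},\qquad \gamma=\alpha^2+\beta^2,$$
and define mutually inverse operators
$$Tf(x)=-\alpha^2f(\alpha-\alpha^2x),\qquad T^{-1}f(x)=-\beta^2f(\beta-\beta^2x).$$

**Theorem 1.** *There is a unique series $W=\sum_{k\ge0}w_k(t)\,x^{-k-1}$ in $t\,\mathbb C[x^{-1}][[t]]$ such that $w_0=t$ and*
$$W\cdot\bigl(W-x-TW-T^{-1}W\bigr)\quad\text{has no pole at }x=0. \tag{1}$$
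*Moreover,*
$$U=\frac{w_1}{\sqrt2\,t^2}\quad\text{for }\alpha=e^{\mathrm i\pi/4},\qquad A=\frac{2w_1}{\sqrt3\,t^2}-1\quad\text{for }\alpha=e^{\mathrm i\pi/6}.$$

**Theorem 2.** *Let $R_0,R_1\in t\,\mathbb Z[[t]]$ be the unique solutions of*
$$t=\sum_{n\ge0}\binom{2n}{n}^2\frac{R_0^{\,n+1}}{n+1},\qquad t=\sum_{n\ge0}\binom{2n}{n}\binom{3n}{n}\frac{R_1^{\,n+1}}{n+1}.$$
*Then*
$$U=\frac{t-R_0}{2t^2},\qquad A=\frac{2(t-R_1)}{3t^2}-1.$$
*The first $N$ coefficients of $U$ and $A$ can be computed with $O(N^3)$ arithmetic operations on integers of $O(N)$ bits.*

### Previous proofs

- Elvey Price and Guttmann [EG] use height functions on the dual map. Their two systems involve nine auxiliary series, up to three catalytic variables, and two operators defined through the unknown series.
- Bousquet-Mélou and Elvey Price [BE1] found and proved the formulas of Theorem 2. For each family they derive a system for three series in two catalytic variables, then guess and check its solution. For $U$ they also use the bijection of Miermont, Ambjørn and Budd [M, AB].
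- Elvey Price and Zinn-Justin [EZ], following Kostov [K] and Zinn-Justin [ZJ], characterise weighted quartic orientations by two short equations in two catalytic variables. They solve these in theta functions by complex analysis, verify the solution afterwards, and recover Theorem 2 through modular identities.
- Bousquet-Mélou and Elvey Price [BE2] prove refinements of Theorem 2 without guessing or analysis. They derive a system in two catalytic variables and reduce it to conditions on a single series $\mathcal M(x)$, one of which is $\mathcal M(\mathcal M(x))=x$. They also prove algebraicity results when the weight comes from a root of unity.
- Tree bijections are known for each family separately. The general case combines work of Budd [B] and Zonneveld [Zo]. The quartic case is an eight-case recursive bijection of Albenque, Duchi and Schabanel [ADS].

### What is new

The contribution is the proof, chiefly Section 4. That section passes directly from (1) to both closed forms. It replaces the guess-and-check of [BE1], the elliptic and modular analysis of [EZ], and the construction of the involution $\mathcal M$ in [BE2]. The proof uses no height functions and no computer algebra.

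The other ingredients have known sources, but are proved here in full.

- The vertex splitting and the two recurrences in Section 2 are those of [K, EZ]. Equation (1) is a formal-series version of the saddle-point equation of [ZJ, K].
- Section 3 proves an identity of [BE1] by a direct edge contraction. This is essentially the bijection of [M, AB] seen in the dual map.
- The series $Y_0$ in Section 4 is a variant of an auxiliary function of Kostov. Taking symmetric functions over a finite orbit is a familiar device for $O(n)$ matrix models; see for example [EyZ].

As in the later papers above, the particular systems of [EG] are replaced by simpler equations for the same $U$ and $A$. The identities among the auxiliary series of [EG] are neither used nor rederived. The asymptotics conjectured in [EG] are deduced from the formulas of Theorem 2 in [BE1], and we do not repeat that analysis.

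## 2. Quartic orientations

A vertex of a quartic orientation is *alternating* if its half-edges read in, out, in, out in cyclic order. Let $Q_\gamma(t)$ count quartic Eulerian orientations with a marked edge, with weight $t$ per vertex and an extra weight $\gamma$ per alternating vertex. The marked edge has two possible root directions, so
$$A=1+2Q_1. \tag{2}$$

A *diagram* is a planar map with a root vertex, in which some edges are directed. The undirected edges are called *rungs*. Every non-root vertex must have exactly three half-edges: one incoming, one outgoing, and one belonging to a rung.

A non-root vertex has weight $\alpha$ if its rung lies on the left of the directed path through it, and weight $\beta$ otherwise. Each face has weight $t$. The weight of a diagram is the product of these weights. We use two kinds of root.

- Let $w_k$ be the total weight of diagrams whose root has a marked corner and $k$ half-edges, all belonging to rungs. The map with no edges gives $w_0=t$.
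- Let $h_{i,j}$ be the total weight of diagrams whose root has one incoming and one outgoing half-edge, with $i$ rung half-edges on their left and $j$ on their right.

A diagram with $r$ rungs has at most $2r$ non-root vertices. By Euler's formula it has $r+1$ faces in the first case and $r+2$ in the second. So only finitely many diagrams have a given number of faces, even when $k,i,j$ vary. It follows that $W=\sum_kw_kx^{-k-1}$ lies in $t\,\mathbb C[x^{-1}][[t]]$, and that $h_{i,j}\to0$ $t$-adically as $i+j\to\infty$.

**Lemma 3** ([K, EZ]). *For $i,j,k\ge0$,*
$$h_{0,0}=t^2(1+Q_\gamma), \tag{3}$$
$$h_{i,j}=w_iw_j+\alpha h_{i+1,j}+\beta h_{i,j+1}, \tag{4}$$
$$w_{k+1}=\sum_{i+j=k-1}w_iw_j+\alpha h_{k,0}+\beta h_{0,k}. \tag{5}$$

*Proof.* For (3), a single directed loop contributes $t^2$. In any other diagram counted by $h_{0,0}$, the root is a mark on a directed edge, and the rungs form a perfect matching of the other vertices. Contracting the rungs gives a quartic orientation with a marked edge. If it has $n$ vertices, it has $n+2$ faces.

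Conversely, each quartic vertex must be split into two pairs of adjacent half-edges, each pair having one incoming and one outgoing member. A non-alternating vertex has one such splitting, of weight $\alpha\beta=1$. An alternating vertex has two, of weights $\alpha^2$ and $\beta^2$. This proves (3).

For (4), consider the directed edge leaving the root. If it is a loop, cut the sphere along it and erase it. The two sides are arbitrary diagrams counted by $w_i$ and $w_j$, each marked at the corner where the loop was. If it is not a loop, contract it. The root then absorbs a vertex of weight $\alpha$ or $\beta$, and gains a rung half-edge on the left or right respectively. To undo this, split off the outgoing half-edge together with the nearest rung half-edge on that side.

For (5), consider the rung that follows the marked corner counterclockwise. If it is a loop, cutting along it gives the first sum. Otherwise contract it. The root then absorbs a vertex of weight $\alpha$ or $\beta$, and its other $k$ rung half-edges all lie on the left or all on the right respectively. To undo this, split off the two directed half-edges, placing the new rung on that side. ∎

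Iterating (4), and using $h_{i,j}\to0$, gives
$$\alpha h_{k,0}=\sum_{i,j\ge0}\binom{i+j}{i}\alpha^{i+1}\beta^j\,w_{k+i}w_j.$$
On the other hand, expanding at $x=0$,
$$-TW=\sum_{j\ge0}\frac{\alpha\beta^jw_j}{(1-\alpha x)^{j+1}}=\sum_{i,j\ge0}\binom{i+j}{i}\alpha^{i+1}\beta^j\,w_jx^i.$$
Comparing these, and then exchanging left and right, we get
$$\alpha h_{k,0}=-[x^{-k-1}]\,(W\cdot TW),\qquad \beta h_{0,k}=-[x^{-k-1}]\,(W\cdot T^{-1}W).$$
So (5) becomes
$$w_{k+1}=[x^{-k-1}]\;W\cdot(W-TW-T^{-1}W)\qquad(k\ge0). \tag{6}$$
Since $w_{k+1}=[x^{-k-1}]\,xW$, this is exactly (1).

The right side of (6) is quadratic in $W$, and $t$ divides $W$. Hence (6) and $w_0=t$ determine $[t^n]W$ from the lower coefficients, which proves uniqueness in Theorem 1.

Finally, (3) and the case $k=0$ of (5) give
$$w_1=(\alpha+\beta)\,t^2(1+Q_\gamma). \tag{7}$$
For $\alpha=e^{\mathrm i\pi/6}$ we have $\gamma=1$ and $\alpha+\beta=\sqrt3$. With (2), this proves Theorem 1 for $A$. For $\alpha=e^{\mathrm i\pi/4}$ we have $\gamma=0$ and $\alpha+\beta=\sqrt2$, so the next lemma completes the proof of Theorem 1.

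## 3. General orientations

**Lemma 4.** $U=1+Q_0$.

*Proof.* Take a quartic orientation with $n\ge1$ vertices, none alternating. View each vertex with its entries at SW and SE and its exits at NW and NE. Colour an edge red if it starts at a NE exit, and blue otherwise. Each vertex has exactly one outgoing red edge. So each component of the red subgraph is a directed cycle with trees directed towards it.

*Each red cycle bounds a face on its right.* Consider the open disc on the right of the cycle. Every edge in it has one head and one tail, and every vertex in it is balanced. Hence the half-edges attached to the cycle from the right include as many entries as exits. The cycle leaves each of its vertices at NE, so such a half-edge can only be a SE entry. There are therefore none, and the cycle enters each of its vertices at SE. Since the map is connected, the disc is a face.

Now shrink each red component, together with this face, to a point. The result is an Eulerian orientation whose $n$ edges are the blue edges, one for each original vertex.

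*This operation is a bijection.* It suffices to show that each vertex of an arbitrary Eulerian orientation expands into a red component in exactly one way.

Read the blue half-edges counterclockwise around a red component, writing $+$ for an exit and $-$ for an entry. An entry not on the red cycle, together with the red tree feeding it, contributes a word $\tau$:

- If the entry is blue, then $\tau$ is the single letter $-$.
- If it is red and comes from a vertex $v$, then $\tau=+\,\tau'\tau''$, where $\tau'$ and $\tau''$ are the words of the SW and SE entries of $v$.

Regard words as walks with steps $\pm1$. These two rules are the first-passage decomposition of the walks from $0$ that reach $-1$ for the first time at their last step. So each such walk encodes exactly one tree.

A vertex on the red cycle contributes $+\,\tau$, where $\tau$ is the word of its SW entry. This is an arbitrary *excursion*: a nonempty walk from $0$ to $0$ that is positive in between. A red component is therefore the same thing as a cyclic sequence of excursions.

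A nonempty cyclic word with equally many $+$ and $-$ can be cut into excursions in exactly one way, namely at all positions where its walk is minimal. So each vertex has exactly one expansion, as required.

It remains to compare the rootings. Marking an edge of the quartic map amounts to marking a vertex and choosing one of its two exits. Rooting the contracted map amounts to marking an edge and choosing one of two directions. The bijection matches these vertices with these edges, so $[t^n]Q_0=[t^n]U$. ∎

## 4. Solving the equation

We now prove Theorem 2. Put $\zeta=-\alpha^2$ and $\sigma(x)=\zeta(x-\beta)$, so that $Tf=\zeta\cdot(f\circ\sigma)$. We treat the two cases together, with the following notation.

| Series | $\alpha$ | $\gamma$ | order $m$ of $\zeta$ | $\phi(u,v)$ |
|---|---|---|---|---|
| $A$ | $e^{\mathrm i\pi/6}$ | $1$ | $3$ | $1-u-v$ |
| $U$ | $e^{\mathrm i\pi/4}$ | $0$ | $4$ | $(1-u)(1-v)$ |

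The map $\sigma$ is a rotation of order $m$ about the point $1/(\alpha+\beta)\ne0$. Thus $T^m$ is the identity, and the orbit of $0$ under $\sigma$ has $m$ distinct points.

Set
$$P=W-TW,\qquad R=t-(\alpha+\beta)w_1=t-(\gamma+2)\,t^2(1+Q_\gamma), \tag{8}$$
where the last equality is (7). We have
$$W=\frac tx+\frac{w_1}{x^2}+\cdots,\qquad TW=\frac t{x-\beta}-\frac{\beta^2w_1}{(x-\beta)^2}+\cdots,$$
and therefore
$$\operatorname{Res}_{x=0}P=t,\qquad P=-\beta R\,x^{-2}+O(x^{-3})\quad\text{as }x\to\infty. \tag{9}$$

**Proposition 5.** *The series $p=\beta P$ and $q=\alpha(x-P)$ satisfy $pq\,\phi(p,q)=R$.*

*Proof.* On polynomials of degree at most 1, the operator $T$ has eigenvalues $\zeta$ and $\zeta^2$. Neither equals 1, so there is such a polynomial $L$ with $T^{-1}L-L=x$. For $k\in\mathbb Z/m\mathbb Z$ put
$$W_k=T^kW,\qquad L_k=T^kL,\qquad Y_k=T^k(L+P)=L_k+W_k-W_{k+1}.$$
The only pole of $W_k$ is $\sigma^{-k}(0)$. In particular, $W_k$ is regular at $0$ unless $k=0$.

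*Step 1: the symmetric functions of the $Y_k$ have no poles in $\mathbb C$.* Only $Y_0$ and $Y_{-1}$ can have a pole at $0$. Their sum
$$Y_0+Y_{-1}=L_0+L_{-1}+W_{-1}-W_1$$
is regular there. By (1), so is
$$\begin{aligned}(Y_0-Y_{-1})^2&=(2W-x-W_1-W_{-1})^2\\&=4W\,(W-x-W_1-W_{-1})+(x+W_1+W_{-1})^2.\end{aligned}$$
Hence $Y_0Y_{-1}$ is regular at $0$. So are the coefficients of $\prod_k(y-Y_k)$, which up to sign are the elementary symmetric functions $e_r(Y)$, $1\le r\le m$.

Since $Y_{k+1}=\zeta\cdot(Y_k\circ\sigma)$, the function $f=e_r(Y)$ satisfies
$$f=\zeta^r\cdot(f\circ\sigma). \tag{10}$$
It is therefore regular on the whole orbit of $0$, which contains all its possible poles. So its coefficients in $t$ are polynomials in $x$.

*Step 2: comparing degrees.* The difference $D_r=e_r(Y)-e_r(L)$ also has polynomial coefficients and satisfies (10). As $x\to\infty$ we have $L_k=O(x)$, and $Y_k-L_k=O(x^{-2})$ by (9). Hence $D_r=O(x^{r-3})$.

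Suppose that some $[t^n]D_r$ is nonzero, of degree $d$. Then $0\le d\le r-3$, and comparing leading terms in (10) shows that $m$ divides $r+d$. Since $0<r+d<2m$, we get $r+d=m$. Then $2d\le m-3\le1$, so $d=0$ and $r=m$.

Thus $D_r=0$ for $r<m$, and $D_m$ is independent of $x$. In other words,
$$\prod_k(y-L_k)-\prod_k(y-Y_k)$$
depends on neither $x$ nor $y$. Setting $y=Y_0$ shows that $\prod_k(Y_0-L_k)$ is independent of $x$.

*Step 3: the factors.* The definition of $L$ gives
$$L_{-1}=L+x,\qquad L_1=L+\alpha^3(1-\alpha x),\qquad L_{-2}=L+x-\beta^3(1-\beta x).$$
Using $Y_0=L+\alpha p$ and $x=\alpha p+\beta q$, we find
$$\begin{aligned}Y_0-L_0&=\alpha p, & Y_0-L_1&=-\alpha^3(1-\gamma p-q),\\ Y_0-L_{-1}&=-\beta q,\qquad & Y_0-L_{-2}&=\beta^3(1-p-\gamma q).\end{aligned}$$
For $m=4$ these are the four factors. For $m=3$ the indices $1$ and $-2$ coincide, and that factor occurs once. In both cases the product is a nonzero complex multiple of $pq\,\phi(p,q)$, which is therefore independent of $x$.

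To find its value, let $x\to\infty$. By (9),
$$p=-\beta^2R\,x^{-2}+O(x^{-3}),\qquad q=\alpha x+O(1),\qquad \phi(p,q)=-\alpha x+O(1).$$
The product tends to $R$. ∎

*Proof of Theorem 2.* We use Lagrange inversion [S, Theorem 5.4.2] in the following form. Let $K$ be a field of characteristic 0 and let $\psi\in K[[u]]$. If $p,R\in tK[[t]]$ satisfy $p=R\,\psi(p)$, then
$$p=\sum_{n\ge0}\frac{R^{n+1}}{n+1}\,[u^n]\,\psi(u)^{n+1}.$$

Put $v=\alpha x$, so that $q=v-\alpha^2p$. By (9), $\operatorname{Res}_{v=0}p=\alpha\operatorname{Res}_{x=0}p=t$. Let
$$g(u,v)=\frac1{v\,\phi(u,v)}\in\mathbb C(v)[[u]].$$
Proposition 5 says that $p=R\,g(p,v-\alpha^2p)$. Apply Lagrange inversion over $K=\mathbb C(v)$ and take residues:
$$t=\sum_{n\ge0}\frac{R^{n+1}}{n+1}\operatorname{Res}_{v=0}\,[u^n]\;g(u,v-\alpha^2u)^{n+1}.$$
By Taylor's formula, the shift of $v$ changes each coefficient in $u$ only by derivatives with respect to $v$. Derivatives have no residue, so the shift can be dropped. This leaves
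$$t=\sum_{n\ge0}\frac{R^{n+1}}{n+1}\,[u^nv^n]\,\phi(u,v)^{-n-1}.$$
By the binomial theorem,
$$[u^nv^n]\bigl((1-u)(1-v)\bigr)^{-n-1}=\binom{2n}{n}^2,\qquad [u^nv^n](1-u-v)^{-n-1}=\binom{3n}{n}\binom{2n}{n}.$$
Hence $R=R_\gamma$ for $\gamma=0,1$. The formulas for $U$ and $A$ now follow from (8), Lemma 4 and (2).

For the algorithm, write either equation of Theorem 2 as $t=\Phi(R)$. The series $\Phi(z)=z+\cdots$ has integer coefficients and a positive radius of convergence. Lagrange inversion gives
$$[t^n]R=\frac1n\,[z^{n-1}]\bigl(z/\Phi(z)\bigr)^n.$$
Computing these powers for $n\le N+2$, modulo $z^{N+2}$, takes $O(N^3)$ arithmetic operations. Since $z/\Phi(z)$ is analytic at $0$, all integers involved have $O(N)$ bits. ∎

**A check.** Recurrence (6) gives
$$Q_\gamma=(2\gamma+2)\,t+(9\gamma^2+16\gamma+10)\,t^2+\cdots.$$
Inverting the series of Theorem 2 gives
$$R_0=t-2t^2-4t^3-20t^4-\cdots,\qquad R_1=t-3t^2-12t^3-105t^4-\cdots.$$
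Both routes yield $U=1+2t+10t^2+\cdots$ and $A=1+8t+70t^2+\cdots$. In [BE1] the root direction must agree with the orientation, so the series there are $(U-1)/2$ and $(A-1)/2$.

## References

[AB] J. Ambjørn and T. G. Budd, *Trees and spatial topology change in causal dynamical triangulations*, J. Phys. A 46 (2013), 315201.

[ADS] M. Albenque, E. Duchi and J. Schabanel, *A tree bijection for Eulerian orientations on quartic maps*, arXiv:2607.22208 (2026).

[B] T. Budd, *Discrete flat disks: rigid quadrangulations*, arXiv:2509.24785 (2025).

[BE1] M. Bousquet-Mélou and A. Elvey Price, *The generating function of planar Eulerian orientations*, J. Combin. Theory Ser. A 172 (2020), 105183.

[BE2] M. Bousquet-Mélou and A. Elvey Price, *Refined enumeration of planar Eulerian orientations*, arXiv:2503.15046 (2025).

[EG] A. Elvey Price and A. J. Guttmann, *Counting planar Eulerian orientations*, European J. Combin. 71 (2018), 73–98; arXiv:1707.09120.

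[EyZ] B. Eynard and J. Zinn-Justin, *The O(n) model on a random surface: critical points and large-order behaviour*, Nuclear Phys. B 386 (1992), 558–591.

[EZ] A. Elvey Price and P. Zinn-Justin, *The six-vertex model on random planar maps revisited*, arXiv:2007.07928 (2020).

[K] I. Kostov, *Exact solution of the six-vertex model on a random lattice*, Nuclear Phys. B 575 (2000), 513–534.

[M] G. Miermont, *Tessellations of random maps of arbitrary genus*, Ann. Sci. Éc. Norm. Supér. (4) 42 (2009), 725–781.

[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[ZJ] P. Zinn-Justin, *The six-vertex model on random lattices*, Europhys. Lett. 50 (2000), 15–21.

[Zo] B. Zonneveld, *A tree bijection for rigid quadrangulations*, arXiv:2509.24787 (2025).
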